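# Provable Gate Counts for Digital Quantum Simulation of Local Observables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Digital quantum simulation is limited by the number of entangling gates a device can execute. Reinforcement learning has produced circuits with three global trapped-ion gates that reproduce local observables of up to 16 qubits, with no guarantee for larger systems. In this work, we prove how many gates the task requires, for the same gate set and the same local reward. For the long-range Ising chain and the lattice Schwinger model, an explicit circuit with *one* entangling gate has a reward tending to its maximum as the system grows, up to times nearly linear in its size. For any Hamiltonian and any time, $O(\epsilon^{-2})$ gates reach reward $1-\epsilon$ in all sufficiently large systems. This count is optimal up to one logarithm, so three gates cannot serve all targets. Short-range correlations can be reproduced as well, again with a gate count independent of size and time.

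***Introduction.*** Digital quantum simulation (DQS) replaces a many-body time evolution by a sequence of elementary gates. Entangling gates are a leading source of error, and Trotterization needs more of them as the simulated time grows. Bolens and Heyl [1] proposed to fix their number and to optimize a local reward, which compares only two-qubit reduced states. Using reinforcement learning and exact diagonalization, they found good circuits with three entangling gates for up to 16 qubits. They suggested that three gates might serve for arbitrary targets.

Later work has extended circuit compression and learned time stepping to larger systems [2–5], and has developed variational evolution with local cost functions [6]. Rigorous local approximations are known for gapped ground states, and for dynamics at a cost that grows with time [7–9]. To our knowledge, the number of global gates needed for a given local reward has remained open.

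In this work, we determine this number for large systems up to a logarithmic factor. For the two models of Ref. [1], we also lower the count from three gates to one and prove that the error vanishes with system size. All results are analytical, and the proofs are in the Supplemental Material.

***Digital Quantum Simulation.*** We consider a chain of $N$ qubits with Pauli matrices $X_j,Y_j,Z_j$. The entangling gate is that of Ref. [1],

$$U^{xx}(\theta)=\exp\Big(-i\theta\sum_{j<k}J_{jk}X_jX_k\Big),\qquad J_{jk}=|j-k|^{-\alpha},\tag{1}$$

with a fixed exponent $0\le\alpha\le3$ and an angle of either sign. It always acts on the whole chain. An *$n$-gate circuit* prepares

$$|\psi_{\rm DQS}\rangle=V_nU^{xx}(\theta_n)\cdots V_1U^{xx}(\theta_1)V_0|0\dots0\rangle,\tag{2}$$

where each $V_t$ is a product of single-qubit unitaries. There are no extra qubits and no measurements.

By Euler decomposition, Eq. (2) is the ansatz of Ref. [1] with $n+2$ steps, the last two having zero entangling angle. Our one-gate circuits are therefore of the three-step form used there.

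The target is $|\psi_{\rm target}\rangle=e^{-i\mathcal H\tau}|\psi_0\rangle$. The symbols $c,C$ denote positive absolute constants, and $c_\alpha,C_\alpha$ depend only on $\alpha$. Their values may change between occurrences.

***Method.*** We construct the circuits directly, by two mechanisms. The first is dephasing. Under one gate (1), the rest of the chain acts as a bath for each pair of qubits. A suitable angle dephases all pairs at once, and single-qubit rotations then fix the mixed state of every site.

The second is sampling. The pair marginals of any state are on average close to those of a mixture of product states [10]. Following Maurey's empirical method [11], we keep only $M$ members of this mixture and label them by $\log_2M$ address qubits of the chain. We show that $O(M)$ gates (1) prepare the labelled superposition exactly, for any chain length. Four additional product states keep the relative entropy under control when the marginals are nearly singular.

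***Reward.*** Let $\rho$ and $\sigma$ be the density matrices of the target and of the circuit output. Superscripts denote marginals, and an overline denotes the average over all pairs $j<k$. The local reward of Ref. [1] is

$$R_{\rm local}=1-\overline{\sqrt{D(\rho^{jk}\|\sigma^{jk})}},\qquad D(\rho\|\sigma)={\rm Tr}\,\rho(\ln\rho-\ln\sigma).\tag{3}$$

By Pinsker's inequality, $R_{\rm local}\ge1-\epsilon$ implies

$$\overline{\|\rho^{jk}-\sigma^{jk}\|_1}\le\sqrt2\,\epsilon.\tag{4}$$

This controls the magnetization, the particle density and normalized structure factors. We write $I_{jk}=D(\rho^{jk}\|\rho^j\otimes\rho^k)$ for the mutual information in the target.

***Results.*** We begin with a single entangling gate.

**Result 1.** *Let $\alpha>0$, let $L\ge C_\alpha$ be an integer, and let $N\ge10L$. For every target there is a one-gate circuit with $\theta=L^\alpha/4$ such that, for all pairs,*

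$$D(\rho^{jk}\|\sigma^{jk})\le I_{jk}+C_\alpha L^{-\alpha/(\alpha+1)}\ln L.\tag{5}$$

The circuit is given in closed form by the $N$ Bloch vectors of the target. It needs neither training nor the many-body wave function. At fixed $L$, its entangling angle is independent of $N$ and $\tau$.

We apply this to the two quenches of Ref. [1]. The first starts from the fully polarized state and evolves under the long-range Ising Hamiltonian

$$\mathcal H_{\rm LRI}=\sum_{j<k}\frac{X_jX_k}{|j-k|^3}+2\sum_j(X_j+Z_j).$$

The second evolves under the lattice Schwinger Hamiltonian

$$\mathcal H_{\rm S}=\sum_{j<N}(\sigma_j^+\sigma_{j+1}^-+{\rm H.c.})+\frac14\sum_j(-1)^jZ_j+2\sum_{j<N}E_j^2,$$

where $E_j=\frac12\sum_{l\le j}[Z_l+(-1)^l]$. It starts from the bare vacuum, the Néel state with all $E_j=0$.

**Corollary.** *Fix any gate exponent $\alpha>0$ and any $\kappa\in(0,1)$. One entangling gate achieves $R_{\rm local}\to1$ as $N\to\infty$, for the Ising quench with $\tau\le N^{1-\kappa}$ and for the Schwinger quench with $\tau=o(N)$.*

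One gate is the minimum. Without it the output is a pure product state, and the error is infinite as soon as one target spin is mixed.

We next remove every assumption on the Hamiltonian, the initial state and the time.

**Result 2.** *Let $n,N\ge C$. For every target there is an $n$-gate circuit with $|\theta_t|\le N^\alpha$ and*

$$1-R_{\rm local}\le C\left(\frac1{\sqrt n}+\frac{\sqrt{\ln N}}{N^{1/6}}\right).\tag{6}$$

No optimization method can do substantially better in $n$.

**Result 3.** *Let $n\ge2$ and $N\ge Cn\ln n$. There is a two-body Ising Hamiltonian $\mathcal H$ such that, for the target $e^{-i\mathcal H}|0\dots0\rangle$, every $n$-gate circuit with $|\theta_t|\le e^{4N}$ has*

$$1-R_{\rm local}\ge\frac{c}{\sqrt{n\ln n}}.\tag{7}$$

*For integer $\alpha$, including the values 1 and 3 used in Ref. [1], no restriction on the angles is needed.*

Let $n(\epsilon)$ be the least number of gates, with angles in this range, that reaches reward $1-\epsilon$ for all targets on all sufficiently long chains. For small $\epsilon$, Results 2 and 3 give

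$$\frac{c}{\epsilon^2\ln(1/\epsilon)}\le n(\epsilon)\le\frac{C}{\epsilon^2}.\tag{8}$$

In particular, the worst-case error of three gates stays above a positive constant.

For large $N$, neighbouring sites carry a vanishing weight in Eq. (3). A high reward alone therefore does not certify nearest-neighbour correlators or the Ising energy, which Ref. [1] also examined. The circuit of Result 1 does not reproduce connected short-range correlations, but a deeper circuit does.

**Result 4.** *Let $\alpha>1/2$, $\ell\ge1$ and $0<\epsilon<1$, and let $N\ge2^{C_\alpha\ell/\epsilon}$. For every target there is a circuit with at most $2^{C_\alpha\ell/\epsilon}$ gates that satisfies both $R_{\rm local}\ge1-\epsilon$ and*

$$\frac1{N-\ell+1}\sum_W\|\rho^W-\sigma^W\|_1\le\epsilon,\tag{9}$$

*where $W$ runs over the intervals of $\ell$ sites.*

For example, the energy density of $\mathcal H_{\rm LRI}$ is then correct to $O(\epsilon+\ell^{-2})$ at any time. Cutting a chain into blocks is a familiar route to local approximations [7,8]. Result 4 also retains the long-range correlations, and it uses only the global gate (1).

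***Outlook.*** Our bounds are asymptotic, and we do not claim that they outperform trained circuits at $N=16$. They count gates rather than gate time, and the angles can be much larger than those scanned in Ref. [1]. As in that work, the circuits are built from information about the target. Global quantities such as the Loschmidt echo are not covered.

Two questions remain open. One is the logarithmic gap in Eq. (8). The other is whether $\overline{I_{jk}}$ stays small at all times in the two models. If it does, Result 1 extends the one-gate corollary to all times.

---

# Supplemental Material

## I. One entangling gate

We prove Result 1. Put $\delta=C_\alpha L^{-\alpha/(\alpha+1)}\ln L$, with $L$ large enough that $\delta\le1/6$. Let $\tilde\rho^j=(1-\delta)\rho^j+\delta\mathbb 1/2$, and write its eigenvalues as $p_j(\pm1)=(1\pm\mu_j)/2$. Then $1-\mu_j^2\ge\delta$. The circuit has three stages:

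1. Prepare qubit $j$ in $\sum_{x=\pm1}\sqrt{p_j(x)}\,|x\rangle$, where $X|x\rangle=x|x\rangle$.
2. Apply $U^{xx}(L^\alpha/4)$.
3. On each site, rotate $|\pm1\rangle$ to the corresponding eigenvectors of $\tilde\rho^j$.

Fix $j<k$ and write $x=(x_j,x_k)$. After stage 2, the pair marginal has the standard form for Ising evolutions [12], namely $AGA^\dagger$. Here $A$ is diagonal with $|A_{xx}|^2=p_j(x_j)p_k(x_k)$, and

$$G_{xx'}=\prod_{l\ne j,k}\sum_{y=\pm1}p_l(y)e^{-iy\varphi_l},\qquad \varphi_l=\frac{L^\alpha}2(uJ_{jl}+vJ_{kl}),$$

with $(u,v)=(x-x')/2\in\{0,\pm1\}^2$. Hence $G_{xx}=1$ and

$$|G_{xx'}|^2=\prod_{l\ne j,k}\big[1-(1-\mu_l^2)\sin^2\varphi_l\big]\le\exp\Big(-\delta\sum_{l\ne j,k}\sin^2\varphi_l\Big).\tag{S1}$$

We claim that for $x\ne x'$, at least $c_\alpha L^{\alpha/(\alpha+1)}$ sites satisfy $c_\alpha\le|\varphi_l|\le1$. Let $r=k-j$.

*Case $r\ge5L$.* By reflection, assume $u\ne0$. The sites with $L\le l-j\le2L$ have $k-l\ge3L$. For them, $(2^{-\alpha}-3^{-\alpha})/2\le|\varphi_l|\le1$.

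*Case $r<5L$.* There are at least $2L$ sites on one side of the pair, say $l=j-y$ with $1\le y\le2L$. If $uv\ge0$, those with $y\ge L$ satisfy $7^{-\alpha}/2\le|\varphi_l|\le1$. If $uv=-1$, then

$$|\varphi_l|=F(y):=\frac{\alpha L^\alpha}2\int_0^r(y+s)^{-\alpha-1}ds.$$

The function $F$ is continuous and decreasing, diverges at $0$, and has $F(L)<1$. So $F(y_*)=1$ for some $y_*<L$. Keeping only $s\le1$ in the integral gives $y_*\ge(\alpha L^\alpha/2)^{1/(\alpha+1)}-1$. Since $F(2y)\ge2^{-\alpha-1}F(y)$, every integer $y\in[y_*,2y_*]$ has $2^{-\alpha-1}\le F(y)\le1$. This proves the claim.

If the constant in $\delta$ is large enough, Eq. (S1) now gives $|G_{xx'}|\le1/L\le\delta$ for $x\ne x'$. By Gershgorin's theorem, $G\ge(1-3\delta)\mathbb 1$. After stage 3 we therefore have

$$\sigma^{jk}\ge(1-3\delta)\,\tilde\rho^j\otimes\tilde\rho^k.$$

The logarithm is operator monotone, so

$$D(\rho^{jk}\|\sigma^{jk})\le I_{jk}+D(\rho^j\|\tilde\rho^j)+D(\rho^k\|\tilde\rho^k)-\ln(1-3\delta).$$

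Finally, $\tilde\rho^j\ge(1-\delta)\rho^j$ implies $D(\rho^j\|\tilde\rho^j)\le-\ln(1-\delta)$. This gives Eq. (5). ∎

## II. The Ising and Schwinger quenches

To prove the corollary, take $L=\lfloor N/10\rfloor$. It suffices to show that, for each fixed $\eta>0$, all connected two-site correlators at distances $|j-k|\ge\eta N$ tend to zero uniformly. Then $I_{jk}\to0$ for these pairs, by continuity of the entropy. The other pairs form a fraction $O(\eta)$ and have $I_{jk}\le\ln4$. Letting $\eta\to0$ gives $\overline{\sqrt{I_{jk}}}\to0$.

*Ising chain.* We use the following consequence of Theorem 1 of Ref. [13]. For a chain with two-body terms of norm $O(|j-k|^{-3})$, a single-site operator of norm one, evolved for a time $\tau$, is within $O_\kappa\big((1+\tau)/r^{1-\kappa/2}\big)$ of an operator supported within distance $r$. The fields can be absorbed in the nearest-neighbour terms.

Take $r=|j-k|/3$. Operators with disjoint supports are uncorrelated in the initial product state [14]. The connected correlators are thus $O_{\kappa,\eta}(N^{-\kappa/2})$.

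*Schwinger model.* We first restore the gauge field. Attach to each site $j<N$ a register with values $-N,\dots,N$ and a cyclic raising operator $\mathsf S_j$. Consider the isometry that writes the value of $E_j$ into register $j$.

The hopping term $\sigma_j^+\sigma_{j+1}^-$ raises $E_j$ by one and leaves the other fields unchanged. The isometry therefore intertwines $\mathcal H_{\rm S}$ with a Hamiltonian made of on-site terms and the bounded nearest-neighbour terms $\sigma_j^+\mathsf S_j\sigma_{j+1}^-+{\rm H.c.}$ The initial state remains a product.

The Lieb–Robinson bound holds with constants independent of the on-site terms [15]. For observables $A_j,B_k$ of the enlarged sites, it gives

$$|\langle A_jB_k\rangle-\langle A_j\rangle\langle B_k\rangle|\le C\|A_j\|\|B_k\|\,e^{v\tau-|j-k|/2},\tag{S2}$$

with an absolute constant $v$. This settles the $Z_jZ_k$ correlator.

The total magnetization is fixed, so the only other nonzero correlators are $\langle\sigma_j^+\sigma_k^-\rangle$ and its conjugate. These become string operators in the enlarged chain and need a separate argument.

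The initial energy is $-N/4$. The mass term is at least $-N/4$, and the hopping term is at least $-N$. Energy conservation thus gives $\sum_j\langle E_j^2\rangle\le N/2$ at all times.

Let $Q=\sum_{j<N}E_j$ and $\xi=2v\tau+8\ln N$. We bound the covariances of the $E_j$ by Cauchy–Schwarz at distances up to $\xi$, and by Eq. (S2) with $\|E_j\|\le N$ beyond. This gives ${\rm Var}\,Q\le C\xi N$. Since $[Q,\sigma_j^+\sigma_k^-]=(k-j)\sigma_j^+\sigma_k^-$,

$$|\langle\sigma_j^+\sigma_k^-\rangle|\le\frac{2\sqrt{{\rm Var}\,Q}}{|j-k|}\le\frac C\eta\sqrt{\frac\xi N}\longrightarrow0.\qquad∎$$

## III. Addressed rotations

A *fan-out* is a product of CNOT gates with a common control. Fan-outs from pairwise interactions were studied in Ref. [17]. We need an exact one for the fixed couplings (1), and we start from the standard spin echo [16].

**Lemma 1.** *A fan-out from any control $a$ to any target set $\mathcal T$ can be realized exactly with at most 64 gates (1), with $|\theta|\le N^\alpha$.*

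*Proof.* Two gates give

$$W_a=U^{xx}(\theta)Z_aU^{xx}(-\theta)Z_a=\exp\Big(-iX_a\sum_{j\ne a}\phi_jX_j\Big),\qquad\phi_j=2\theta J_{aj}.$$

Suppose first that the couplings $J_{aj}$, $j\in\mathcal T$, vary by at most a factor 3. Choose $\theta$ so that $\phi_j\in[\pi/8,3\pi/8]$ on $\mathcal T$, and apply $W_a\big(\prod_{j\ne a}e^{-i\gamma_jZ_j}\big)W_a$.

In the sector $X_a=\pm1$, qubit $j$ undergoes $A_\pm=e^{\mp i\phi_jX}e^{-i\gamma_jZ}e^{\mp i\phi_jX}$. These matrices lie in $SU(2)$, and

$$\tfrac12{\rm Tr}\,A_-^\dagger A_+=\cos^22\phi_j-\sin^22\phi_j\cos2\gamma_j.$$

For $j\notin\mathcal T$, take $\gamma_j=\pi/2$. The expression equals one, so $A_+=A_-$ and the qubit decouples.

For $j\in\mathcal T$, the expression equals $\cos4\phi_j\le0$ at $\gamma_j=0$, so it vanishes at some $\gamma_j$. There $A_-^\dagger A_+$ is unitarily equivalent to $iX$. The sequence is then the desired fan-out, up to single-qubit gates, and it uses four gates. In particular, any CNOT costs 4 gates and any SWAP costs 12.

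For general $\mathcal T$, first treat the targets $j\ge(N+1)/2$. Swap the control to site 1. Its couplings to these targets vary by at most $2^\alpha\le8<3^2$, so two four-gate sequences suffice. Swap back, and treat the other targets from site $N$ in the same way. The total is $2(12+8+12)=64$. ∎

The next step is the Gray-code construction of Ref. [18], run on many targets in parallel as in Ref. [19].

**Lemma 2.** *Take $m$ address qubits and let $M=2^m$. For arbitrary $V_j^\lambda\in SU(2)$ on the other qubits, the addressed layer $\sum_\lambda|\lambda\rangle\langle\lambda|\otimes\bigotimes_jV_j^\lambda$ costs at most $192M$ gates.*

*Proof.* By Euler decomposition, it suffices to realize three layers of rotations about $Z$ or $Y$. Expand the angles of one layer as $a_j(\lambda)=\sum_{w\in\{0,1\}^m}\hat a_j(w)(-1)^{w\cdot\lambda}$.

Let $w$ run through a cyclic Gray code starting at $0$. At each word, rotate qubit $j$ by $\hat a_j(w)$. Between words, apply a fan-out from the address bit that changes. Since $X$ anticommutes with $Y$ and $Z$, each rotation acquires the sign $(-1)^{w\cdot\lambda}$, and the flips cancel after the full cycle. The three layers use $3M$ fan-outs. ∎

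## IV. Arbitrary targets

We use the product-state approximation of Brandão and Harrow [10], specialized to the complete graph. For every state $\rho$ of $N'$ sites of dimension $d$, there is a mixture $\omega$ of product states with

$$\overline{\|\rho^{jk}-\omega^{jk}\|_1}\le12\left(\frac{d^2\ln d}{N'-1}\right)^{1/3}.\tag{S3}$$

We also need a continuity bound. Let $\rho,\omega,\sigma$ be two-qubit states with $t=\frac12\|\rho-\omega\|_1$ and $\sigma\ge\mu\mathbb 1$. The Fannes–Audenaert inequality [20] gives $|S(\rho)-S(\omega)|\le f(t):=t\ln(3e/t)$, where $S$ is the von Neumann entropy. The function $f$ is increasing and concave on $[0,1]$. Since the spectrum of $\ln\sigma$ lies in $[\ln\mu,0]$,

$$D(\rho\|\sigma)\le D(\omega\|\sigma)+f(t)+t\ln(1/\mu).\tag{S4}$$

The sampling error is bounded by a matrix version of the classical leave-one-out analysis of Laplace's add-one estimator.

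**Lemma 3.** *Let $\chi_1,\dots,\chi_K$ be independent, identically distributed rank-one projectors on $\mathbb C^4$ with mean $\omega$. Fix $B\ge\beta\mathbb 1$ with $\beta>0$ and ${\rm Tr}\,B=4$. Then $\sigma=(B+\sum_i\chi_i)/(K+4)$ satisfies*

$$\mathbb E\,D(\omega\|\sigma)\le\frac{7+4\ln(1+1/\beta)}{K+1}.$$

*Proof.* Put $A=B+\sum_{i\le K}\chi_i$. Draw one more sample $\chi$, and let $A'=A+\chi$ and $x={\rm Tr}\,\chi A^{-1}\le1/\beta$. Then $A'\le(1+x)A$, so

$$\mathbb E\,{\rm Tr}\,\omega\ln A=\mathbb E\,{\rm Tr}\,\chi\ln A\ge\mathbb E\,{\rm Tr}\,\chi\ln A'-\mathbb E\ln(1+x).$$

Let $\hat\omega$ be the mean of all $K+1$ samples. By exchangeability, the bound $A'\ge(K+1)\hat\omega$, and concavity of $S$,

$$\mathbb E\,{\rm Tr}\,\chi\ln A'=\mathbb E\,{\rm Tr}\,\hat\omega\ln A'\ge\ln(K+1)-S(\omega).$$

The Sherman–Morrison formula gives $y:={\rm Tr}\,\chi A'^{-1}=x/(1+x)$. Exchangeability gives $\mathbb Ey=\mathbb E\,{\rm Tr}\,\hat\omega A'^{-1}\le4/(K+1)$. Moreover,

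$$\ln(1+x)=y\Big[\ln(1+x)+\frac{\ln(1+x)}x\Big]\le y\,[1+\ln(1+1/\beta)].$$

Combining these estimates,

$$\mathbb E\,D(\omega\|\sigma)\le\ln\frac{K+4}{K+1}+\frac{4[1+\ln(1+1/\beta)]}{K+1}.$$

The first term is at most $3/(K+1)$. ∎

*Proof of Result 2.* Let $M=2^m$ with $8\le M\le N$. Write the state $\omega$ of Eq. (S3) as a mixture of pure product states, and draw $K=M-4$ of them independently. Add the four *regularizing states*

$$|0\rangle^{\otimes N},\qquad|1\rangle^{\otimes N},\qquad\bigotimes_j\frac{|0\rangle+|1\rangle}{\sqrt2},\qquad\bigotimes_j\frac{|0\rangle+z_j|1\rangle}{\sqrt2},\tag{S5}$$

where the $z_j$ are independent uniform phases.

On a pair $j,k$, the four projectors sum to a matrix $B$ with ${\rm Tr}\,B=4$ and $\det B=|z_j-z_k|^2/16$. Its three largest eigenvalues have product at most $(4/3)^3$. Its smallest eigenvalue therefore satisfies $1\ge\beta\ge27|z_j-z_k|^2/1024$. Since $\mathbb E\ln|z_j-z_k|=0$,

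$$\mathbb E\ln(1/\beta)\le\ln(1024/27)<3.7.\tag{S6}$$

Reserve $5m$ sites, and call the others data qubits. Put $m$ reserved qubits in the uniform superposition of addresses. By Lemma 2, prepare the data qubits in the $\lambda$-th of our $M$ product states, conditioned on address $\lambda$.

Then encode each address qubit in the five-qubit code [21], using the remaining reserved sites. This costs $O(m)$ gates and does not change the data marginal. In this code, any two qubits of a code block are maximally mixed and uncorrelated with everything outside the block.

Two reserved sites thus have marginal $\mathbb 1/4$. A reserved site and a data site $j$ have marginal $\frac12\mathbb 1\otimes\sigma^j$, where $\sigma^j\ge\mathbb 1/M$ by the first two states in Eq. (S5). All these pairs have $D\le\ln(2M)$, and they form a fraction at most $10m/N$.

For two data sites, $\sigma^{jk}$ has exactly the form in Lemma 3, and $\sigma^{jk}\ge(\beta/M)\mathbb 1$. Let $t_{jk}=\frac12\|\rho^{jk}-\omega^{jk}\|_1$. Lemma 3 and Eqs. (S4) and (S6) give

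$$\mathbb E\,D(\rho^{jk}\|\sigma^{jk})\le\frac{25}{M-3}+f(t_{jk})+t_{jk}(\ln M+4).$$

We average over pairs, using $\overline{t_{jk}}\le CN^{-1/3}$ and the concavity of $f$. Some realization of the random choices then satisfies

$$(1-R_{\rm local})^2\le\overline{D(\rho^{jk}\|\sigma^{jk})}\le\frac{25}{M-3}+CN^{-1/3}\ln N.$$

The circuit has $192M+O(m)$ gates. Taking the largest $M\le N$ that fits into $n$ gates gives Eq. (6). ∎

## V. Lower bound

We store many bits in the correlations of the target and apply the dimension argument used for quantum random access codes [22]. Counting few-body expectation values to bound circuit size also appears in Ref. [23]. Discretizing all circuit parameters would cost a factor $\ln N$, which is fatal at fixed $n$. We avoid it by using a number of copies that is independent of $N$.

*Targets.* Let $2\le d\le N/8$. Divide the sites into $d$ hubs labelled by $a$, groups $G_1,\dots,G_d$ of $\lceil N/(4d)\rceil$ sites each, and a remainder $F$. Then $|F|\ge N/2$. For an array of $P=d|F|$ signs $s_{ja}$, define

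$$\mathcal H_s=\sum_{a=1}^dX_a\Big(\frac\pi4\sum_{k\in G_a}X_k+\frac1{2\sqrt d}\sum_{j\in F}s_{ja}X_j\Big).$$

In $e^{-i\mathcal H_s}|0\dots0\rangle$, the hub values $X_a=x_a$ are uniform signs. Given $x$, the other sites are in a product state. It has $\langle Y_k\rangle=-x_a$ for $k\in G_a$, and $\langle Y_j\rangle=-\sin(\sum_as_{ja}x_a/\sqrt d)$ for $j\in F$. Averaging over $x$,

$$\langle Y_jY_k\rangle=g\,s_{ja},\qquad g=\sin(d^{-1/2})\cos^{d-1}(d^{-1/2})\ge\frac1{3\sqrt d}.$$

Call $s$ *reachable* if some allowed $n$-gate circuit has $1-R_{\rm local}\le g/200$ for this target. Fix one such circuit for each reachable $s$. Round its entangling angles to multiples of $g/(24nN^2)$. The generator in Eq. (1) has norm at most $N^2/2$, so each correlator changes by at most $g/24$.

*Decoding.* Take $T=\lceil(24/g)^2\rceil=O(d)$ copies of the rounded output, and measure every qubit in the $Y$ basis. Let $\hat c_{ja}$ be the mean of the outcome products $y_jy_k$ over $k\in G_a$ and over the copies. Let $\hat s_{ja}$ be its sign.

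The pairs used make up at least a quarter of all pairs. By Eq. (4), the average of $\mathbb E|\hat c_{ja}-gs_{ja}|$ over $(j,a)$ is at most

$$\frac{4\sqrt2\,g}{200}+\frac g{24}+\frac1{\sqrt T}\le\frac g8.$$

A wrong sign requires a deviation of at least $g$. By Markov's inequality, $\hat s$ is within Hamming distance $P/4$ of $s$ with probability at least $1/2$.

*Dimension.* Fix the entangling angles. The vector $|\psi_{\rm DQS}\rangle^{\otimes T}$ is a polynomial in the entries of the $(n+1)N$ single-qubit gates. It is homogeneous of degree $T$ in the four entries of each gate. It therefore lies in the span of at most $(T+1)^{3(n+1)N}$ fixed coefficient vectors.

There are $e^{O(nN)}$ choices of rounded angles. Hence all the $T$-copy states lie in one subspace, whose projector $\Pi$ satisfies ${\rm Tr}\,\Pi\le e^{C_1nN\ln d}$ for an absolute constant $C_1$.

*Counting.* Let $\{O_{\hat s}\}$ be the POVM of the decoder. By Hoeffding's inequality, a Hamming ball of radius $P/4$ contains at most $2^Pe^{-P/8}$ arrays. Therefore

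$$\tfrac12\,\#\{\text{reachable }s\}\le\sum_{\hat s}\ \sum_{s:\,{\rm dist}(s,\hat s)\le P/4}{\rm Tr}(O_{\hat s}\Pi)\le2^Pe^{-P/8}\,{\rm Tr}\,\Pi.$$

The reachable fraction is thus at most $2\exp(C_1nN\ln d-dN/16)$. Choose $d=\lceil C_2n\ln n\rceil$, with $C_2$ large enough that $C_1n\ln d\le d/32$. The fraction is then at most $2e^{-dN/32}<1$. Every unreachable $s$ satisfies Eq. (7).

For integer $\alpha$, the gate (1) has period $2\pi\,{\rm lcm}(1,\dots,N)^\alpha$. Since ${\rm lcm}(1,\dots,N)<3^N$ [24], every angle is equivalent to one with $|\theta|\le e^{4N}$. This proves Result 3. ∎

## VI. Short-range correlations

We prove Result 4. Let $b=\lceil C_\alpha\ell/\epsilon\rceil\ge2\ell$ and $M=2^b$, and assume $N\ge2^{6b}$. Cut the chain into blocks of $b$ sites, with fewer than $b$ sites left over. Reserve five blocks for the address and its final encoding, as in Sec. IV. Call the other full blocks data blocks.

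*Ideal mixture.* Apply Eq. (S3) to the full blocks, viewed as sites of dimension $2^b$. This gives a mixture $\omega$ of products of pure block states. Its two-block marginals, and hence its one-block marginals, have average error $O(2^{-b})$. Assign $|0\rangle$ to the leftover sites.

Let $\sigma_0$ be the uniform mixture of $M-4$ independent samples from $\omega$ and the four states (S5). On a set $W$ of sites, the sample mean has Hilbert–Schmidt variance at most $1/(M-4)$. For $|W|\le\max(2,\ell)$, this gives

$$\mathbb E\|\sigma_0^W-\omega^W\|_1\le\sqrt{\frac{2^{|W|}}{M-4}}+\frac8M=O(2^{-b/4}).\tag{S7}$$

*Circuit.* Every $b$-qubit state can be prepared by a fixed pattern of $O(2^b)$ CNOTs with state-dependent single-qubit gates [18]. After routing with SWAPs, the pattern consists of $\Lambda=2^{O(b)}$ steps $e^{-i\pi X_uX_{u+1}/4}$.

We run this pattern in $p$ rounds. In each round, the active blocks are the data blocks whose index $q$ lies in one residue class modulo $p$. The address-dependent single-qubit gates are applied exactly, by Lemma 2.

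In one step, the active bonds are $(u_q,u_q+1)$. Put $\mathcal S=\{u_q\}$ and $\mathcal T=\{u_q+1\}$, and write $Z_{\mathcal S}=\prod_{j\in\mathcal S}Z_j$. With $U=U^{xx}(\pi/16)$,

$$U\,(Z_{\mathcal S}U^\dagger Z_{\mathcal S})(Z_{\mathcal T}U^\dagger Z_{\mathcal T})(Z_{\mathcal S\cup\mathcal T}UZ_{\mathcal S\cup\mathcal T})=\exp\Big(-\frac{i\pi}4\sum_{j\in\mathcal S,\,k\in\mathcal T}J_{jk}X_jX_k\Big).$$

As in random decoupling [25], conjugate this gate by each $Z_{u_q}Z_{u_q+1}$ independently with probability $1/2$, making fresh choices at every step. The result is the ideal step multiplied by $e^{-i\Gamma}$, where

$$\Gamma=\sum_{q<q'}\zeta_q\zeta_{q'}\Gamma_{qq'},\qquad\|\Gamma_{qq'}\|\le2|q-q'|^{-\alpha}.$$

The sum runs over active blocks, and the $\zeta_q$ are independent uniform signs. Each $\Gamma_{qq'}$ acts on blocks $q$ and $q'$ and is diagonal in the $X$ basis.

*Crosstalk.* Fix an address and two blocks. Replace the ideal steps by the actual ones, one at a time and in chronological order. The later steps are still ideal and do not couple blocks. Hence only the part $\Gamma'$ of $\Gamma$ that touches the two chosen blocks affects their final marginal.

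One replacement changes this marginal by at most $2\|\Gamma'|\Psi\rangle\|$ in trace norm, where $|\Psi\rangle$ is the state just after the ideal step. This state is independent of the current signs, and the products $\zeta_q\zeta_{q'}$ are orthonormal random variables. Since $q-q'$ is a nonzero multiple of $p$ and $\alpha>1/2$,

$$\mathbb E\|\Gamma'|\Psi\rangle\|^2\le C\sum_{r\ge1}(pr)^{-2\alpha}\le C_\alpha p^{-2\alpha}.$$

At most $2\Lambda$ steps touch the two blocks. With $p=\lceil(2^b\Lambda)^{1/\alpha}\rceil$, their total expected error is at most $C_\alpha2^{-b}$. The circuit has $O(p\Lambda M)\le2^{C_\alpha b}$ gates.

For the four addresses of the regularizing states, we keep the active qubits in $X$ eigenstates during all entangling steps and rotate them only at the end of their round. Crosstalk then contributes only a phase, so these four states are prepared exactly. The lower bounds on $\sigma^{jk}$ from Sec. IV remain valid.

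*Errors.* Only a fraction $O(b/N)$ of pairs fail to lie in two distinct data blocks. The three estimates above therefore give $\mathbb E\,\overline{t_{jk}}\le C_\alpha2^{-b/4}$, where now $t_{jk}=\frac12\|\rho^{jk}-\sigma^{jk}\|_1$.

For pairs of unreserved sites, apply Eq. (S4) with $\omega=\sigma$ and $\mu=\beta/M$. Jensen's inequality, Cauchy–Schwarz and Eq. (S6) yield

$$\mathbb E(1-R_{\rm local})\le\sqrt{f(\mathbb E\,\overline{t_{jk}})}+\sqrt{(\ln M+4)\,\mathbb E\,\overline{t_{jk}}}+\frac{10b}N\sqrt{\ln(2M)}\le C_\alpha\sqrt b\,2^{-b/8}.$$

Only a fraction $O(\ell/b)$ of the $\ell$-site intervals fail to lie inside one data block. The left side of Eq. (9) thus has expectation at most $C\ell/b+C_\alpha2^{-b/4}$.

If the constant in $b$ is large enough, these two expectations sum to at most $\epsilon$. Both errors are nonnegative, so one realization of the random choices satisfies both bounds. ∎
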